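\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\Rank}{\mathsf{rank}}
\newcommand{\Select}{\mathsf{select}}
\newcommand{\fullrank}{\mathsf{fullrank}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\begin{document}

\title{\Large Succinct Indexable Dictionaries from One Level of Bucketing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{indexable dictionary} stores $n$ keys from $\{0,\ldots,m-1\}$ and
reports, in constant time, the rank of a stored key or the key of a given
rank. Raman, Raman and Rao proved that $\B(n,m)+o(n)+O(\lg\lg m)$ bits are
enough on the word RAM, where $\B(n,m)=\ceil{\lg\binom{m}{n}}$. We give a
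short proof of their theorem. It uses one level of bucketing, and the only
data structure taken from the literature is the textbook hash table of
Fredman, Koml\'os and Szemer\'edi. The main observation is that a key whose
bucket is already occupied is cheaper to describe by $\Theta(\lg\lg n)$ bits.
This is enough to pay for a crude way of finding it.

A similar observation removes the $O(\lg\lg m)$ term on the RAM when
$\ceil{\lg m}$ is known to the query algorithm, which answers a question of
the same authors.
\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ keys from the universe $[m]=\{0,\ldots,m-1\}$. An
\emph{indexable dictionary} for $S$ answers two kinds of query in worst-case
constant time:
\begin{description}
\item[$\Rank(x,S)$] For $x\in[m]$, report $|\{y\in S: y<x\}|$ if $x\in S$,
and $-1$ if not.
\item[$\Select(i,S)$] For $1\le i\le n$, report the $i$-th smallest key.
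\end{description}
Merely identifying $S$ takes $\B(n,m)=\ceil{\lg\binom{m}{n}}$ bits in the
worst case, where $\lg$ is the binary logarithm. The aim is to exceed this by
as little as possible. We work on the word RAM with words of $\Theta(\lg m)$
bits and the usual instructions, including multiplication and division.

For membership queries alone, Brodnik and Munro \cite{BM} came within a
lower-order term of $\B(n,m)$, and Pagh \cite{Pagh} reached
$\B(n,m)+o(n)+O(\lg\lg m)$ bits. Raman, Raman and Rao
\cite[Theorem 4.1]{RRR} obtained an indexable dictionary within Pagh's bound.
Their proof has three nested levels of bucketing. The bucket sizes are kept in
plain \cite{Jacobson,Clark} and compressed bit-vectors with rank and select.
The innermost sets are searched either by word-parallel comparison or by
space-optimal minimal perfect hashing \cite{SS}. Those sets cannot afford hash
functions of their own, so they share universe-reduction and quotient
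functions through a lemma of Benoit et al.\ \cite{BDMRRR}.

Later work has lowered the redundancy for neighbouring problems with more
elaborate encodings. It covers dense sets \cite{Pat}, membership
\cite{Yu,HLYZZ}, and polynomial universes with either $\Select$ alone or
non-constant rank time \cite{LZ}. For the full statement about indexable
dictionaries, the original proof is the simplest earlier one that we know.

\subsection{Our results}

We give a new proof of the theorem of Raman, Raman and Rao for all $n$ and $m$
(Theorem~\ref{main}). The $o(n)$ term is $O(n\lg\lg n/\sqrt{\lg n})$, and all
lookup tables are counted in the space. The proof has one level of bucketing
and treats large and small buckets alike. It does not invoke any known
rank/select structure, space-optimal perfect hashing, word-parallel search,
quotient functions or the sharing lemma. Apart from the hash table of
Fredman, Koml\'os and Szemer\'edi \cite{FKS}, every component is built here.

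We then deduce that $\B(n,m)+o(n)$ bits suffice on the RAM if the query
algorithm knows $\ceil{\lg m}$ (Theorem~\ref{noseed}). In \cite{RRR} this
bound is proved for the cell probe model, and the RAM case is the first open
problem listed. We know of no earlier solution. The main proof does not depend
on this addition.

\subsection{Techniques used}

Cut the universe into about $n\lg^3 n$ equal buckets. Call the smallest key of
a nonempty bucket its \emph{leader}, and call the other keys \emph{followers}.
We record the set of nonempty buckets and the position of every key inside its
bucket. A leader is then found without any search. A follower has to be
searched for, but it adds nothing to the set of nonempty buckets, and this
saves about $3\lg\lg n$ bits. We may therefore waste $2\lg\lg n+O(1)$ bits on
each follower. With so much room, we can hash the followers into a range that
is $\lg^2 n$ times too large and put the few that collide in an ordinary hash
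table.

The ingredients have precedents. Bucketing by leading bits, and spending the
bits saved by sorted order on a table of ranks, come from \cite{RRR}, building
on Elias \cite{Elias}. Ranking hash values and storing the colliding keys
separately follows Pagh \cite{Pagh}. Adding a hashed local rank to the rank of
a bucket is familiar from monotone hashing; see \cite{FLSV}.
Lemma~\ref{dense} combines known devices \cite{BM,Pagh,RRR}, and stronger
bounds for it are due to P\v{a}tra\c{s}cu \cite{Pat}. The principle that
atypical inputs can afford wasteful structures is used by Yu \cite{Yu} and by
Liang and Zhou \cite{LZ}. Closest to our use of it is the work of Domingues
\cite{Dom} on small dynamic sets, where the bits of a repeated prefix are
reused to hold a rank index. The contribution here is the accounting by
leaders and followers, which lets these simple parts prove the whole theorem.

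\subsection{Organization of the paper}

Section~2 treats dense sets and recalls two facts about hashing. Section~3
stores the followers, and Section~4 proves the main theorem. Section~5 removes
the $O(\lg\lg m)$ term, and Section~6 concludes.

\section{Preliminaries}

Unless stated otherwise, $n$ exceeds a suitable constant. We put
\[
\lambda=\ceil{\lg n},\qquad \rho=\frac{n\lg\lambda}{\sqrt{\lambda}}=o(n).
\]
For a set $T$ of integers, let $\fullrank(x,T)=|\{y\in T:y<x\}|$, whether or
not $x\in T$. We write $T[i]=\Select(i+1,T)$ for the element of rank $i$, so
that indices start at $0$.

Each structure begins with a header that holds a constant number of parameters
and addresses, each of $O(\lambda+\lg\lg m)$ bits.\footnote{Use fields of a
common width $f$, the first of which holds $f$, and precede them by $f$ ones
and a zero. An addition and Boolean operations recover $2^f$, and divisions
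then extract the fields.} All numbers that we compute with fit in $O(1)$
words.

\subsection{Rank and Select for Dense Sets}

\begin{lemma}\label{dense}
Let $T\subseteq[N]$, where $N\le 2n\lambda^3$ and $|T|\le n$. Then $T$ can be
stored in $\lg\binom{N}{|T|}+O(\rho)$ bits so that $\fullrank(x,T)$ and $T[i]$
can be computed in constant time.
\end{lemma}
\begin{proof}
Let $s=\ceil{\sqrt\lambda}$. Cut $[N]$ into $O(n/\lambda^2)$ \emph{zones} of
length $\lambda^5$, the last possibly shorter. Cut each zone into
\emph{pieces} just before its $(s+1)$-st, $(2s+1)$-st, \ldots\ element of $T$.
There are $O(n/s)$ pieces in all.

A piece of length $u$ with $t\le s$ elements is encoded by its index among the
$\binom ut$ possibilities, in $\ceil{\lg\binom ut}=O(s\lg\lambda)$ bits. The
product of these binomial coefficients is at most $\binom N{|T|}$, since it
counts only some of the $|T|$-subsets of $[N]$. So the codes take
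$\lg\binom N{|T|}+O(n/s)$ bits.

For each zone we store, in $O(\lambda)$ bits, the number of elements before it
and the address of its data. For each piece we store $u$, $t$, its first
position, and the address and length of its code. Positions and addresses are
relative to the zone, so this record has $O(\lg\lambda)$ bits. In each zone we
also build a B-tree of degree $s$ on the first positions of the pieces. It has
depth $O(\log_s\lambda^5)=O(1)$ and takes $O(\lg\lambda)$ bits per piece. The
total for all of this is $O(\rho)$ bits.

A tree node and a code each have $O(s\lg\lambda)=o(\lg n)$ bits. Hence tables
of $n^{o(1)}$ bits let us choose the child of a node, and answer either query
inside a piece, in constant time. To compute $\fullrank(x,T)$, use the tree of
the zone of $x$ to find the piece containing $x$, say piece $j\ge0$ of the
zone. Add the number of elements before the zone, the number $js$, and the
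answer inside the piece.

If $T[i]$ lies in a zone preceded by $a$ elements, then it is element
$(i-a)\bmod s$ of piece $\floor{(i-a)/s}$ of that zone. So it remains to find
the zone. Let $T'\subseteq[n]$ consist of the ranks of the first elements of
the nonempty zones. Store $T'$ as above, for $\fullrank$ only, and list the
nonempty zones in order. As $|T'|=O(n/\lambda^2)$, this takes
$O(|T'|\lambda+\rho)=O(\rho)$ bits. The zone of $T[i]$ is entry
$\fullrank(i+1,T')-1$ of the list.
\end{proof}

\subsection{Hashing}

The following is the one data structure that we quote.

\begin{lemma}[\cite{FKS}]\label{fks}
A set of $t$ keys from a universe of size $n^{O(1)}$, each with an associated
value of $O(\lambda)$ bits, can be stored in $O((t+1)\lambda)$ bits so that a
lookup returns the value of a key, or reports its absence, in worst-case
constant time.
\end{lemma}

The next lemma also goes back to \cite{FKS}. We include its proof.

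\begin{lemma}\label{hash}
For every $D\subseteq[m]$ with $|D|\le n$ there is a prime $p$ of
$O(\lambda+\lg\lg m)$ bits with the following property. If $\alpha$ is uniform
in $\{1,\ldots,p-1\}$ and $h(x)=\alpha x\bmod p$, then for all distinct
$x,y\in D$ and all integers $v\ge1$,
\[
\Pr[\,h(x)\equiv h(y)\pmod v\,]\le 2/v .
\]
\end{lemma}
\begin{proof}
The product of the positive differences between elements of $D$ is at most
$m^{n^2}$, so it has at most $n^2\lg m$ prime divisors. Let $p$ be the least
prime that does not divide it. Then $p=(n\lg m)^{O(1)}$. The integer
$h(x)-h(y)$ lies in $(-p,p)$ and is congruent modulo $p$ to $\alpha(x-y)$,
which is a uniform nonzero residue. At most $2(p-1)/v$ nonzero multiples of
$v$ lie in $(-p,p)$, and each is attained with probability at most $1/(p-1)$.
\end{proof}

\section{Searching buckets with $O(\lg\lg n)$ spare bits per key}

Let $L=2^l\le m$. The \emph{bucket} of $x\in[m]$ is $\floor{x/L}$, and its
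\emph{offset} is $x\bmod L$. For a set $D\subseteq[m]$, the \emph{local rank}
of $x\in D$ is the number of smaller elements of $D$ in the same bucket.

\begin{lemma}\label{followers}
A set $D\subseteq[m]$ of size $d\le n$ can be stored in
\[
d\,(l+2\lg\lambda+5)+O(\rho+\lg\lg m)
\]
bits so that the following operations on a bucket take constant time. Both are
supplied with the number $a$ of elements of $D$ in earlier buckets and the
number $k\ge1$ in the bucket itself.
\begin{enumerate}
\item[(i)] Given $i\in[k]$, return the offset of the element of local rank $i$.
\item[(ii)] Given $x$ in the bucket, return a number in $[k]$ that equals the
local rank of $x$ if $x\in D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume $d\ge1$. Throughout, $a$ and $k$ refer to the bucket of the element
under discussion.

\emph{Operation (i).} Let $Q=\ceil{L/k}$. Write the offset of the element of
local rank $i$ as $uQ+v$, with $u\in[k]$ and $v\in[Q]$, and put the number
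$2a+i+u$ into a set $Y$. Within a bucket these numbers increase strictly with
$i$ and lie in $[2a,2a+2k)$. Hence $Y$ is a $d$-element subset of $[2d]$, and
$u=Y[a+i]-2a-i$. Store $Y$ by Lemma~\ref{dense}.

Store $v$ in an array $A$ of $d$ cells, as
\[
A[a+i]=kv+\pi_{a+i},
\]
where $\pi_{a+i}\in[k]$ is a spare digit that we are still free to choose.
Since $k\le L$, we have $A[a+i]<kQ<L+k\le2L$, so a cell needs $l+1$ bits. We
can now recover $u$, $v$ and the spare digit in constant time, which gives (i).

\emph{Operation (ii).} Let $q=\lambda^2$ and take $h$ from Lemma~\ref{hash}.
Define the \emph{slot} and the \emph{fingerprint} of $x$ by
\[
\sigma(x)=aq+(h(x)\bmod kq),\qquad \varphi(x)=h(x)\bmod 2n^2 .
\]
Different buckets use disjoint ranges $[aq,(a+k)q)$ of slots. Call $x\in D$
\emph{bad} if another element of $D$ has the same slot, and \emph{good}
otherwise. The probability that $x$ is bad is at most $(k-1)\cdot2/(kq)<2/q$.
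By Markov's inequality, the probability of having $4n/q$ or more bad elements
is less than $1/2$. The probability that two elements of $D$ share a
fingerprint is at most $\binom n2/n^2<1/2$. Fix an $\alpha$ for which neither
event occurs, and store $p$ and $\alpha$.

Using Lemma~\ref{fks}, store the local ranks of the bad elements under their
fingerprints. This takes $O(n/\lambda)$ bits. For the good elements, store
$Z=\sigma(D)\subseteq[dq]$ by Lemma~\ref{dense}, and let
\[
g(x)=\fullrank(\sigma(x),Z)-\fullrank(aq,Z).
\]
A bucket occupies at most $k$ slots, so $g$ maps its good elements injectively
into $[k]$. For each good $x$, set the spare digit $\pi_{a+g(x)}$ to the local
rank of $x$. Set the remaining spare digits to $0$.

To answer (ii), look up $\varphi(x)$. Return its value if it is present, and
return $\pi_{a+g(x)}$ otherwise. This is correct for $x\in D$ because
$\varphi$ is injective on $D$. If the value found or $g(x)$ falls outside
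$[k]$, then $x\notin D$ and we return $0$.

\emph{Space.} Up to $O(\rho+\lg\lg m)$ bits in total, $A$ takes $d(l+1)$ bits,
$Y$ takes $\lg\binom{2d}{d}\le2d$ bits, and $Z$ takes at most
$\lg\binom{dq}{d}\le d\lg(eq)\le d(2\lg\lambda+2)$ bits.
\end{proof}

\section{Paying for the spare bits}

We need one estimate, which says that rounding the universe up to whole
buckets and allowing repeated keys costs little.

\begin{proposition}\label{estimate}
If $L\ge 1$, $m/L\ge n\lambda^3$ and $r=\ceil{m/L}$, then
$\lg\bigl((rL)^n/n!\bigr)\le\B(n,m)+O(n/\lambda^3)$.
\end{proposition}
\begin{proof}
We have $rL<m+L\le m(1+\lambda^{-3})$, while $\binom mn\ge(m-n)^n/n!$ and
$m-n\ge m(1-\lambda^{-3})$.
\end{proof}

\begin{theorem}[Raman, Raman and Rao \cite{RRR}]\label{main}
Every $n$-element set $S\subseteq[m]$ has an indexable dictionary of
$\B(n,m)+o(n)+O(\lg\lg m)$ bits. For large $n$, the $o(n)$ term is $O(\rho)$.
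\end{theorem}
\begin{proof}
If $n$ is bounded by a constant, use a sorted array. Its $n\ceil{\lg m}$ bits
are at most $\B(n,m)+O(1)$, because $\binom mn\ge(m/n)^n$. If
$m\le2n\lambda^3$, use Lemma~\ref{dense}, and decide membership by testing
whether $S[\fullrank(x,S)]$ exists and equals $x$.

Otherwise choose $L=2^l$ with $n\lambda^3\le m/L<2n\lambda^3$. The number of
buckets is $r=\ceil{m/L}\le2n\lambda^3$. The smallest key of each nonempty
bucket is its leader. Let $D$ be the set of all other keys, the followers, and
let $d=|D|$. We store:
\begin{enumerate}
\item the set $F\subseteq[r]$ of the $n-d$ nonempty buckets, by
Lemma~\ref{dense};
\item the set $I\subseteq[n]$ of the ranks of the leaders in $S$, by
Lemma~\ref{dense};
\item the offsets of the leaders, in order, in an array of $(n-d)l$ bits;
\item the set $D$, by Lemma~\ref{followers}.
\end{enumerate}

\emph{Queries.} Put $I[n-d]=n$. The leader of bucket $F[j]$ has rank $I[j]$.
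There are $a=I[j]-j$ followers in earlier buckets and $k=I[j+1]-I[j]-1$ in
this one. These are the numbers that Lemma~\ref{followers} requires.

To compute $S[i]$, let $j=\fullrank(i+1,I)-1$, so that the key lies in bucket
$F[j]$. If $i=I[j]$, read its offset from entry $j$ of the array. Otherwise
obtain the offset from operation (i) with local rank $i-I[j]-1$. Return
$F[j]\cdot L$ plus the offset.

To compute $\Rank(x,S)$, let $j=\fullrank(\floor{x/L},F)$. If $j=n-d$ or
$F[j]\ne\floor{x/L}$, return $-1$. Otherwise there are at most two candidates
for the rank: $I[j]$ and, if $k\ge1$, the sum of $I[j]+1$ and the result of
operation (ii) on $x$. Return the candidate $i$ with $S[i]=x$, or $-1$ if
there is none.

\emph{Space.} The four parts take $\lg X+O(\rho+\lg\lg m)$ bits, where
\[
X=\binom r{n-d}\binom nd\,L^n\,(32\lambda^2)^d .
\]
Since $r\ge n\lambda^3$, each follower saves a factor of $\lambda^3$ in the
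first term:
\[
\binom r{n-d}\le\frac{r^{n-d}}{(n-d)!}\le\frac{r^n}{n!}\Bigl(\frac nr\Bigr)^d
\le\frac{r^n}{n!}\,\lambda^{-3d}.
\]
Therefore, by the binomial theorem,
\[
X\le\frac{(rL)^n}{n!}\binom nd\Bigl(\frac{32}\lambda\Bigr)^d
\le\frac{(rL)^n}{n!}\Bigl(1+\frac{32}\lambda\Bigr)^n .
\]
Proposition~\ref{estimate} now gives $\lg X\le\B(n,m)+O(n/\lambda)$.
\end{proof}

\section{Removing the $O(\lg\lg m)$ term on the RAM}

The term $O(\lg\lg m)$ pays for the hash function and the header. Fiat and
Naor \cite{FN} avoided such a term in implicit hash tables when the universe
is not too large. Yu \cite{Yu} reduced it to any fixed iterate of the
logarithm, for membership in expected constant time. We remove it by another
use of a repeated prefix, in the spirit of \cite{Dom}. If short prefixes
distinguish the keys, a short hash function suffices. If they do not, two keys
share a long prefix, and we store that prefix only once.

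We assume that the query algorithm knows $M=\ceil{\lg m}$. Knowing $m$ is
enough, since $M$ can then be computed in constant time with the usual
constants that depend on the word size \cite{FW}.

\begin{theorem}\label{noseed}
If the query algorithm knows $\ceil{\lg m}$, then every $n$-element set
$S\subseteq[m]$ has an indexable dictionary of $\B(n,m)+o(n)$ bits on the word
RAM.
\end{theorem}
\begin{proof}
For bounded $n$ use a sorted array, and for $m\le2n\lambda^3$ use
Theorem~\ref{main}. Otherwise view the keys as $M$-bit strings, and let $c<M$
be the greatest length of a prefix common to two keys. It is attained by two
consecutive keys, say $S[i-1]$ and $y=S[i]$. Put
\[
b=\max\{c+1,\ceil{\lg(2n\lambda^3)}\}\le M,\qquad L=2^{M-b},\qquad
r=\ceil{m/L}.
\]
Then $m/L>2^{b-1}\ge n\lambda^3$ and $r\le2^b$. Since $b>c$, all keys lie in
different buckets of length $L$. We store, in this order:
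\begin{enumerate}
\item a header with $n$, $i$, $b$, $c$ and the length of the next part;
\item the set $P\subseteq[r]$ of the buckets of $S\setminus\{y\}$, by
Theorem~\ref{main};
\item the offsets of the keys of $S\setminus\{y\}$, in sorted order;
\item the last $M-c$ bits of $y$.
\end{enumerate}
The header has $O(\lambda+\lg b)$ bits, because the remaining lengths and
addresses can be computed from it and $M$. Parts 2 and 3 form an indexable
dictionary for $S\setminus\{y\}$. We recover $y$ from $S[i-1]$ and part 4. A
query on $S$ then reduces to a comparison with $y$ or $i$, and at most one
query on $S\setminus\{y\}$ with ranks shifted by at most one.

As $\lg\lg r\le\lg b$, the number of bits used is
\[
\lg\Bigl(\binom r{n-1}L^{n-1}\,2^M\Bigr)-c+O(\rho+\lg b).
\]
Since $2^M<2rL$, the argument of the logarithm is at most $2n(rL)^n/n!$. By
Proposition~\ref{estimate}, the total is at most
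$\B(n,m)+O(\rho)+O(\lg b)-c$. Finally, the term $O(\lg b)$ is at most
$b+O(1)\le c+O(\lambda)$.
\end{proof}

\section{Conclusions}

The bound $\B(n,m)+o(n)+O(\lg\lg m)$ for indexable dictionaries follows from a
structure for dense sets, ordinary hashing and one counting argument. The keys
that need a search are exactly those that are cheap to describe, so the search
structure may be wasteful. Storing one repeated prefix only once also removes
the $O(\lg\lg m)$ term.

We leave two questions.
\begin{enumerate}
\item Is there an equally short proof with redundancy $n/(\lg n)^c$ for every
constant $c$?
\item Does Theorem~\ref{noseed} hold on a word RAM with multiplication but
without division?
\end{enumerate}

\end{document}
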